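# INERTIAL MANIFOLDS ON THIN DOMAINS OVER SPHERES: SHARP CONDITIONS FOR SPECTRAL GAPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We consider dissipative reaction-diffusion equations on Lipschitz domains which have connected normal sections and collapse onto a $k$-sphere. Prizzi and Rybakowski obtained inertial manifolds when the thickness of the domain is of class $C^1$ and almost constant. We remove the smallness assumption in every dimension. Moreover, Lipschitz thickness suffices for $k=3$, and continuous thickness suffices for $k=2$. In each case we show that the limit operator has unbounded spectral gaps. The restrictions on $k$ are optimal for this property: the gaps can be bounded for Lipschitz thickness if $k\ge4$, for continuous thickness if $k=3$, and for piecewise smooth thickness if $k=2$. The main tool is a sum rule derived from the Green function at antipodal points.

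## 1. INTRODUCTION

This paper is concerned with inertial manifolds on domains that collapse onto a sphere. Prizzi and Rybakowski [14] constructed such manifolds for domains of continuously differentiable and almost constant thickness. We remove the second restriction and determine, in each dimension, how far the first can be relaxed before the spectral gaps are lost.

We begin with the setting. Let $\mathcal M\subset\mathbb R^\ell$ be a smooth closed connected manifold of dimension $k$, $1\le k<\ell$, and let $\phi\colon\mathcal U\to\mathcal M$ be the normal projection of a tubular neighborhood. Our main example is the unit sphere $S=\mathbb S^k\subset\mathbb R^{k+1}\subset\mathbb R^\ell$, with $\phi(x',x'')=x'/|x'|$ for $x'\in\mathbb R^{k+1}\setminus\{0\}$. Other radii are covered by scaling.

Throughout, $\Omega$ is a bounded Lipschitz domain with closure in $\mathcal U$, all of whose normal sections $\Omega_p:=\Omega\cap\phi^{-1}\{p\}$, $p\in\mathcal M$, are nonempty and connected. Its *thickness* is $\mu(p):=\mathcal H^{\ell-k}(\Omega_p)$. On the squeezed domain $\Omega_\epsilon:=\{\phi(x)+\epsilon(x-\phi(x))\mid x\in\Omega\}$ we consider the Neumann problem for
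$$u_t=\Delta u+G(u).$$
Here $G\in C^1(\mathbb R)$, $\limsup_{|s|\to\infty}G(s)/s<0$ and $|G'(s)|\le C(1+|s|^\beta)$, with $\beta<2/(\ell-2)$ if $\ell>2$. Transported to $\Omega$, the problem becomes
$$\dot u+A_\epsilon u=\hat G(u),\qquad \hat G(u):=G\circ u. \tag{1}$$
It generates a semiflow $\pi_\epsilon$ on $H^1(\Omega)$ with a global attractor $\mathcal A_\epsilon$.

By [12], equation (1) has a limit at $\epsilon=0$. It is posed on the space $H^1_s(\Omega)$ of $H^1$-functions that are constant on normal sections, whose $L^2$-closure is denoted by $L^2_s(\Omega)$. By [14, Theorem 3.4], $A_0$ is unitarily equivalent to the operator $A_\mu=-\mu^{-1}\operatorname{div}(\mu\nabla\,\cdot\,)$ generated in $L^2(\mathcal M,\mu)$ by the form $\int\mu|\nabla u|^2$. Let $(\lambda_j)$ be its repeated sequence of eigenvalues.

Theorem 3.7 of [14] states that, on the unit sphere,
$$\limsup_{j\to\infty}\frac{\lambda_{j+1}-\lambda_j}{\lambda_j^{1/2}}>0 \tag{2}$$
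if $\mu\in C^1$ and $\sup|\nabla\mu|/\mu\le1/16$. Inertial manifolds converging in the $C^1$-sense as $\epsilon\to0$ are then provided by [14, Theorem 3.8], which comes from [13]. We show that the conclusions of that theorem, together with exponential tracking, already follow from
$$\limsup_{j\to\infty}(\lambda_{j+1}-\lambda_j)=\infty. \tag{3}$$
Our main result is the following classification for $\mathcal M=\mathbb S^k$. No smallness is assumed.

| Thickness | (3) holds for all such $\Omega$ if and only if |
|---|---|
| arbitrary | $k=1$ |
| continuous | $k\le2$ |
| Lipschitz | $k\le3$ |
| $C^1$ | $k$ is arbitrary |

In addition, (2) holds for every $C^1$ thickness, and it holds for every Lipschitz thickness if and only if $k\le2$.

The cases $k=1$ (cf. [13]) and $\mu\in C^1$ follow from the min-max principle. The rougher classes need a different method. The Liouville transformation turns $A_\mu$ into a Schrödinger operator whose potential is only a distribution, so the cluster theory of Weinstein [16] and Colin de Verdière [2] does not apply. We use finite propagation speed to bound the number of eigenvalues lying between clusters in terms of the Green function at antipodal points. The resulting inequality is in the spirit of the one-dimensional sum rules of Killip and Simon [9]. The idea of drawing spectral information from a comparison with the free Green function, for potentials in divergence form, appears in Denisov's work [4] on the absolutely continuous spectrum in $\mathbb R^3$.

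That (3) yields inertial manifolds for one fixed, globally Lipschitzian equation is classical [5, 11, 17]. Truncation of $G$ on thin domains goes back to Hale and Raugel [7]. For a construction without large gaps, on the cube, see Mallet-Paret and Sell [10].

## 2. PRELIMINARIES

We write $\|\cdot\|$ for $L^2$-norms and $c$, $C$ for positive constants. For $\epsilon>0$, the operator $A_\epsilon$ is generated by the pullbacks $a_\epsilon$, $b_\epsilon$ of the forms $\epsilon^{k-\ell}\int_{\Omega_\epsilon}\nabla u\cdot\nabla v$ and $\epsilon^{k-\ell}\int_{\Omega_\epsilon}uv$. The operator $A_0$ is generated by their limits $a_0$, $b_0$. Put $|u|_\epsilon^2:=a_\epsilon(u,u)+b_\epsilon(u,u)$, and let $\lambda^\epsilon_j$, $w_j^\epsilon$ be the eigenvalues and $b_\epsilon$-orthonormal eigenvectors of $A_\epsilon$. We need the following facts from [12].

**Theorem 2.1.** *One has $b_\epsilon(u,v)=\int_\Omega J_\epsilon uv$, where $J_\epsilon\to J_0$ uniformly and $c\le J_0\le C$. Uniformly in $\epsilon$, $|u|_\epsilon\ge c|u|_{H^1}$, and $|u|_\epsilon\le C|u|_{H^1}$ for $u\in H^1_s(\Omega)$. Moreover $\lambda_j^\epsilon\to\lambda^0_j=\lambda_j$. Every sequence $\epsilon_n\to0$ has a subsequence along which $|w_j^{\epsilon_n}-w^0_j|_{\epsilon_n}\to0$ for all $j$, for some complete orthonormal system $(w_j^0)$ of eigenvectors of $A_0$.*

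The semigroups $e^{-tA_\epsilon}$ are Markovian and their forms satisfy a uniform Sobolev inequality. Hence [3, Section 2.4]
$$|e^{-tA_\epsilon}u|_{L^\infty}\le C\|u\|\quad\text{for }t\ge1\text{ and small }\epsilon\ge0. \tag{4}$$

Since $\Omega$ is open and bounded and $\mathcal M$ is compact, $\psi:=\frac12\log\mu$ is bounded. For any bounded measurable $\psi$, let $\lambda_j(\psi)$ be the eigenvalues of $A_\mu$ with $\mu=e^{2\psi}$. By min-max, $\lambda_j(\psi)\le e^{4\|\psi-\psi'\|_\infty}\lambda_j(\psi')$. By min-max and Rellich's theorem, $\lambda_j(\psi)$ is continuous under bounded a.e. convergence of $\psi$.

If $\psi$ is Lipschitz, the substitution $v=e^\psi u$ transforms the form of $A_\mu$ into $\|\nabla v-v\nabla\psi\|^2$ on $L^2(\mathcal M)$. For $\psi\in W^{2,\infty}$ the associated operator is
$$H=-\Delta+q,\qquad q:=\Delta\psi+|\nabla\psi|^2 .$$

On $S=\mathbb S^k$ we set
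$$\alpha:=\tfrac{k-1}2,\qquad s_j:=(\lambda_j(\psi)+\alpha^2)^{1/2},\qquad d_j:=1-|\cos\pi(s_j-\alpha)|.$$
For $\psi=0$ we write $\bar s_j$. On spherical harmonics of degree $n$ one has $\bar s_j=n+\alpha$. Thus $d_j$ is comparable to $\operatorname{dist}(s_j,\alpha+\mathbb Z)^2$.

Let $\langle\cdot\rangle_r$ denote the rotation invariant mean over the pairs $(x,y)\in S\times S$ at distance $r$, and put $\omega_f(r)^2:=\langle|f(x)-f(y)|^2\rangle_r$. Integration along geodesics gives
$$\omega_f(r)\le Cr\|\nabla f\|,\qquad \langle|f(x)-f(y)|\rangle_r\le Cr\|\nabla f\|_{L^1}. \tag{5}$$
Let $M_\delta$ be convolution with a standard nonnegative zonal mollifier of radius $\delta$. It does not increase $\|f\|_\infty$. Expansion in spherical harmonics shows that it does not increase $\|f\|$, $\|\nabla f\|$ or $\omega_f(r)$ either. By the Cauchy–Schwarz inequality,
$$\|f-M_\delta f\|+\delta\|\nabla M_\delta f\|\le C\sup_{r\le\delta}\omega_f(r). \tag{6}$$

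Finally, let $k\in\{2,3\}$, let $\psi$ be smooth, and put $\kappa^2:=\alpha^2+\tau^2$ for $\tau\ge0$. We write $R_\tau$ and $R^0_\tau$ for $(H+\kappa^2)^{-1}$ and $(-\Delta+\kappa^2)^{-1}$, and also for their kernels, which are positive. We use the following standard properties. The function $g=R_\tau^0(x,\cdot)$ is a decreasing function of the distance $r$ from $x$, and, uniformly in $\tau$,
$$|\nabla g|+\kappa g\le Cr^{1-k}e^{-c\tau r}. \tag{7}$$
The operator $R_\tau-R^0_\tau=-R^0_\tau qR_\tau$ is of trace class. Its kernel is continuous, with gradient $O(|\log r|)$ as $r\to0$.

## 3. THE MAIN RESULTS

All proofs are given in Section 4. We begin with the sum rule.

**Theorem 3.1.** *Let $k\in\{2,3\}$ and $\psi\in H^1(S)\cap L^\infty(S)$. Then*
$$\sum_j d_j\,s_j^{1-k}\le C(1+\|\nabla\psi\|^2),$$
*where $C$ depends only on a bound for $\|\psi\|_\infty$.*

The next theorem replaces Theorem 3.7 of [14].

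**Theorem 3.2.** *Let $\mathcal M=\mathbb S^k$.*

1. *If $\mu\in C^1$, then the upper limit in (2) equals $2$.*
2. *If $k=1$, then (2) holds.*
3. *If $k=2$ and $\mu\in H^1(S)$, then the upper limit in (2) is at least $2$.*
4. *If $k=3$ and $\mu\in H^1(S)$, then $\limsup_j(\lambda_{j+1}-\lambda_j)/\log\lambda_j=\infty$.*
5. *If $k=2$ and $\mu$ is continuous, then (3) holds.*

Given $\nu\in\mathbb N$, let $P_\epsilon$ be the $b_\epsilon$-orthogonal projection onto the span of $w_1^\epsilon,\dots,w^\epsilon_\nu$. Set $E_\epsilon\xi:=P_\epsilon\sum_{j\le\nu}\xi_jw_j^0$ for $\xi\in\mathbb R^\nu$.

**Theorem 3.3.** *Let $\mathcal M$ be as in Section 1 and assume (3). Then there exist $\epsilon_0>0$, $\nu\in\mathbb N$, bounded open sets $U\subset H^1(\Omega)$ and $V\subset\mathbb R^\nu$, and a globally Lipschitzian $C^1$-map $g\colon H^1(\Omega)\to L^2(\Omega)$ with $g=\hat G$ on $U$. For $0\le\epsilon<\epsilon_0$ there are $C^1$-maps $\Lambda_\epsilon\colon\mathbb R^\nu\to H^1(\Omega)$, with values in $H^1_s(\Omega)$ if $\epsilon=0$, such that:*

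1. *$E_\epsilon$ is injective, $P_\epsilon\circ\Lambda_\epsilon=E_\epsilon$, and $\mathcal I_\epsilon:=\Lambda_\epsilon(\mathbb R^\nu)$ is invariant for $\dot u+A_\epsilon u=g(u)$.*
2. *$\mathcal A_\epsilon\subset\Lambda_\epsilon(V)\subset U$, and $\Lambda_\epsilon(V)$ is positively invariant for $\pi_\epsilon$.*
3. *Every solution of (1) approaches, exponentially in $H^1(\Omega)$, a solution of (1) which is defined for large $t$ and lies in $\Lambda_\epsilon(V)$.*
4. *Let $\dot\xi=v_\epsilon(\xi)$ be the reduced equation on $\mathcal I_\epsilon$. As $\epsilon\to0$, $v_\epsilon\to v_0$ in $C^1_{\rm loc}$, and $|\Lambda_\epsilon-\Lambda_0|_\epsilon+\sum_j|\partial_j\Lambda_\epsilon-\partial_j\Lambda_0|_\epsilon\to0$ locally uniformly on $\mathbb R^\nu$.*

**Corollary 3.4.** *Let $\mathcal M=\mathbb S^k$. The conclusions of Theorem 3.3 hold in each of the following cases: $k=1$; $k=2$ and $\mu$ is continuous; $k\le3$ and $\mu\in H^1(S)$; $k$ is arbitrary and $\mu\in C^1$.* □

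The following theorem completes the table of Section 1.

**Theorem 3.5.** *Let $\mathcal M=\mathbb S^k$ and $\ell>k$. In each of the following cases there is a domain $\Omega$ as in Section 1 with $\sup_j(\lambda_{j+1}-\lambda_j)<\infty$:*

1. *$k=2$ and $\mu$ is piecewise smooth;*
2. *$k=3$ and $\mu$ is continuous;*
3. *$k\ge4$ and $\mu$ is Lipschitz.*

*Moreover, for $k=3$ and every $\varepsilon>0$ there is such a domain with Lipschitz thickness for which $\lambda_{j+1}-\lambda_j=O(\lambda_j^\varepsilon)$.*

**Remark 3.6.** For $\mu\in C^1$ we prove that $\lambda_j(\psi)^{1/2}-\lambda_j(0)^{1/2}\to0$ on every $\mathcal M$. If the geodesic flow is periodic, the distance of $\lambda_j(0)^{1/2}$ from a fixed arithmetic progression tends to zero [2]. So (2) and the conclusions of Theorem 3.3 hold on all such manifolds, for every $C^1$ thickness.

**Remark 3.7.** Suppose the gaps are bounded by $C$, and $G$ has two zeros $u_1,u_2$ with $|G'(u_1)-G'(u_2)|>C$. Then no pair $\nu,\theta$ satisfies $\lambda_\nu-G'(u_i)<\theta<\lambda_{\nu+1}-G'(u_i)$ for both $i$. This is Romanov's obstruction [15] to absolutely normally hyperbolic inertial manifolds. We do not claim that the examples of Theorem 3.5 admit no inertial manifold of any kind.

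## 4. THE PROOFS

In the first three propositions $k\in\{2,3\}$. The constants in their statements depend only on bounds for the sup-norms of $\psi$ and $\psi_2$. The first is a form of the complementary energy principle.

**Proposition 4.1.** *For smooth $\psi$ and $\tau\ge0$,*
$$D(\tau):=\sum_j\Big(\frac1{s_j^2+\tau^2}-\frac1{\bar s_j^2+\tau^2}\Big)\le C(1+\tau)^{k-4}\|\nabla\psi\|^2 .$$

*Proof.* The series converges because $|s_j^2-\bar s_j^2|\le\|q\|_\infty$. It equals $\operatorname{tr}(R_\tau-R_\tau^0)$. Indeed, both quantities vanish as $\tau\to\infty$, and they have the same increments because $R_\tau-R_\sigma$ and $R^0_\tau-R^0_\sigma$ are of trace class.

Fix $x$ and put $w:=\mu/\mu(x)$, $g:=R^0_\tau(x,\cdot)$ and $u:=w^{-1/2}R_\tau(x,\cdot)$. Away from $x$ we have $\operatorname{div}(w\nabla u)=\kappa^2wu$ and $\Delta g=\kappa^2g$. Let $B$ be the ball of radius $\delta$ about $x$. Green's formula gives
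$$
\begin{aligned}
0&\le\int_{S\setminus B}w^{-1}\big(|w\nabla u-\nabla g|^2+\kappa^2(wu-g)^2\big)\\
&=\int_{S\setminus B}(w^{-1}-1)(|\nabla g|^2+\kappa^2g^2)-\int_{\partial B}u(wu_r-g_r)+\int_{\partial B}(u-g)g_r .
\end{aligned}
$$
The functions $u-g$ and $wu-g$ are bounded, and $wu_r-g_r=o(r^{1-k})$. Therefore
$$\int_{\partial B}(wu_r-g_r)=\kappa^2\int_B(wu-g)=O(\delta^k).$$
Since $g$ is constant on $\partial B$, the first boundary integral tends to zero as $\delta\to0$. The mean of $w^{-1/2}-1$ over $\partial B$ is $O(\delta^2)$, and $\int_{\partial B}g_r\to-1$. So the second boundary integral tends to $-(R_\tau-R^0_\tau)(x,x)$. These limits are uniform in $x$.

Now integrate in $x$. By symmetry and (5),
$$\langle\mu(x)/\mu(y)-1\rangle_r=\langle\cosh 2(\psi(x)-\psi(y))-1\rangle_r\le Cr^2\|\nabla\psi\|^2 .$$
With (7) we obtain $D(\tau)\le C\|\nabla\psi\|^2\int_0^\pi r^{3-k}e^{-c\tau r}\,dr$. □

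For a decomposition $\psi=\psi_1+\psi_2$ and $\tau\ge1$ put
$$\mathcal E_\tau:=\|\nabla\psi_1\|^2+\tau^2\|\psi_2\|^2+\tau\int_0^{1/\tau}\omega_{\psi_2}(r)^2\,\frac{dr}r .$$

**Proposition 4.2.** *If $\psi_1,\psi_2$ are smooth and $\tau\ge1$, then*
$$\int_S\log\frac{R_\tau(x,-x)}{R^0_\tau(x,-x)}\,dx\ge-\frac{C}{\tau}\,\mathcal E_\tau .$$

*Proof.* Fix $x$, let $r$ be the distance from $x$, and put
$$g_\pm:=R^0_\tau(\pm x,\cdot),\qquad p:=\frac{g_+g_-}{g_+(-x)},\qquad X:=\frac{g_+\nabla g_--g_-\nabla g_+}{g_+(-x)} .$$
The field $X$ is radial, divergence free away from $\pm x$, and has unit flux from $x$ to $-x$. Hence $|X|=c_k\sin^{1-k}r$ and $\int X\cdot\nabla f=f(-x)-f(x)$. Since $\nabla g_+$ and $\nabla g_-$ point in opposite directions, $|\nabla p|\le|X|$ and $\Delta p\le2\kappa^2p$ away from $\pm x$. We also have
$$\kappa/4\le|X|/p\le C(\kappa+1/\sin r). \tag{8}$$
Indeed, $|X|/p=y(r)+y(\pi-r)$, where $y:=\partial_r\log g_-\ge0$ solves $y'=\kappa^2-y^2-(k-1)y\cot r$. If $r\ge\pi/4$ and $y\le\kappa/4$, then $y'\ge7\kappa^2/16$. Thus $y\ge\kappa/4$ for $r\ge\pi/2$. The upper bound follows from Harnack's inequality and the interior gradient estimate for $g_-$ on balls of radius $\min(1/\kappa,(\pi-r)/2)$.

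The function $h:=\log(R_\tau(x,\cdot)/g_+)$ is continuous, $h(x)=0$, and away from $x$
$$\Delta h+2\nabla\log g_+\cdot\nabla h+|\nabla h|^2=\Delta\psi+|\nabla\psi|^2. \tag{9}$$
Near $x$, $\nabla h$ is bounded if $k=3$ and is $O(r^{-1}|\log r|^{-2})$ if $k=2$. Define
$$\eta(y):=\psi_2(y)-\frac{1+x\cdot y}2\,\psi_2(x)-\frac{1-x\cdot y}2\,\psi_2(-x),\qquad w:=e^{2\eta}.$$
Then $\eta(\pm x)=0$. These facts show that the following integrations by parts produce no terms at $\pm x$. Multiplying (9) by $pw$ and using $X=\nabla p-2p\nabla\log g_+$, we find
$$\int wX\cdot\nabla h=\int pw\big(|\nabla(h-\eta)|^2-|\nabla(\psi-\eta)|^2\big)+\int w\nabla p\cdot\nabla\psi .$$
Since $(w-1)\nabla\eta=\frac12\nabla(w-1-2\eta)$, we have $\int(w-1)X\cdot\nabla\eta=0$. Consequently
$$
\begin{aligned}
h(-x)&=\int wX\cdot\nabla h-\int(w-1)X\cdot\nabla(h-\eta)\\
&\ge-\int pw|\nabla(\psi-\eta)|^2-\int\frac{(w-1)^2|X|^2}{4wp}+\int w\nabla p\cdot\nabla\psi .
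\end{aligned}
$$
The last integral equals
$$-\int p\,\Delta\psi+\int(w-1)\nabla p\cdot\nabla(\psi-\eta)-\frac12\int(w-1-2\eta)\Delta p .$$
Use $0\le w-1-2\eta\le C\eta^2$, the bounds for $\nabla p$ and $\Delta p$, and (8). This gives
$$h(-x)\ge-\int p\,\Delta\psi-C\int|X|\Big(\tau^{-1}|\nabla(\psi-\eta)|^2+\big(\tau+\tfrac1{\sin r}\big)\eta^2\Big).$$

We average over $x$. The first term averages to zero, since $p$ depends only on $r$. The second becomes an integral over $0<r<\pi$ of means $\langle\cdot\rangle_r$. With $r':=\min(r,\pi-r)$ we have
$$\langle|\nabla(\psi-\eta)|^2\rangle_r\le C(\|\nabla\psi_1\|^2+\|\psi_2\|^2),$$
$$\langle\eta^2\rangle_r\le C\min\big(\|\psi_2\|^2,\ \omega_{\psi_2}(r')^2+r'^2\|\psi_2\|^2\big).$$
Use the second bound for $\eta^2$ in the term with $1/\sin r$ when $r'<1/\tau$, and the first bound elsewhere. The assertion follows. □

**Proposition 4.3.** *Let $\psi_1$ be smooth, $\psi_2$ bounded and $\tau\ge1$. With $f_\tau(s):=\tau^2s^{1-k}/(s^2+\tau^2)$,*
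$$\sum_jf_\tau(s_j)\,d_j\le\sum_j\big(f_\tau(s_j)-f_\tau(\bar s_j)\big)+C(1+\mathcal E_\tau). \tag{10}$$

*Proof.* Applying $M_\delta$ to $\psi_1$ and $\psi_2$ does not increase $\mathcal E_\tau$. The sums converge as $\delta\to0$ by dominated convergence, since $s_j\ge c\bar s_j$ uniformly. So we may assume that $\psi_2$ is smooth.

Let $B:=(H+\alpha^2)^{1/2}$ and let $v_j$ be its real orthonormal eigenfunctions. By finite propagation speed, the kernel of $\cos tB$ is supported within distance $|t|$ of the diagonal. We have
$$\frac{\cos ts-\cosh t\tau}{s^2+\tau^2}=-\int_0^t\frac{\sinh\tau(t-t')}{\tau}\cos t's\,dt' .$$
Hence the same support property holds for $(\cos tB-\cosh t\tau)R_\tau$, also in the limit case $\tau=0$. After integration in $t$, it holds for $(B^{-1}\sin tB-\tau^{-1}\sinh t\tau)R_\tau$.

Since $\sum_{s_j\le s}v_j(x)^2=O(s^k)$ uniformly in $x$, eigenfunction expansions of kernels with coefficients $O(s_j^{-k-1})$ converge uniformly. We may therefore evaluate $f_\tau(B)\sin tB$ (for $k=2$) and $f_\tau(B)\cos tB=(R_0-R_\tau)\cos tB$ (for $k=3$) at $(x,-x)$, and let $t\uparrow\pi$. With $c_j:=\int v_j(x)v_j(-x)\,dx\in[-1,1]$ we obtain
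$$\sum_jf_\tau(s_j)\,c_j\cos\pi(s_j-\alpha)=\beta_\tau\int_SR_\tau(x,-x)\,dx-(k-2)\int_SR_0(x,-x)\,dx, \tag{11}$$
where $\beta_\tau=\tau\sinh\pi\tau$ for $k=2$ and $\beta_\tau=\cosh\pi\tau$ for $k=3$.

The last integral lies in $[0,C]$. Indeed, $u=e^{-\psi}R_0(x,\cdot)$ is a positive solution of $A_\mu u+\alpha^2u=0$ away from $x$, and $\int\mu u=\alpha^{-2}e^{\psi(x)}$. So the local boundedness estimate [6, Theorem 8.17] bounds $u(-x)$.

For $\psi=0$, the left side of (11) is $Z_\tau:=\sum_jf_\tau(\bar s_j)\le C\tau$, because harmonics of degree $n$ have parity $(-1)^n$. Thus
$$Z_\tau\le\beta_\tau\int_S R^0_\tau(x,-x)\,dx\le C\tau.$$
The value $R_\tau^0(x,-x)$ does not depend on $x$, and $t\ge1+\log t$. By Proposition 4.2, the right side of (11) is therefore at least $Z_\tau-C(1+\mathcal E_\tau)$. The left side is at most $\sum_jf_\tau(s_j)(1-d_j)$. □

*Proof of Theorem 3.1.* First let $\psi$ be smooth. Take $\psi_2=0$ in (10) and let $\tau\to\infty$. Since $f_\tau(s_j)-f_\tau(\bar s_j)=O(\bar s_j^{-k-1})$ uniformly in $\tau$, we get
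$$\sum_jd_js_j^{1-k}\le\sum_j(s_j^{1-k}-\bar s_j^{1-k})+C(1+\|\nabla\psi\|^2).$$
The sum on the right is $D(0)$ if $k=3$ and $\frac2\pi\int_0^\infty D(\tau)\,d\tau$ if $k=2$. In both cases it is at most $C\|\nabla\psi\|^2$ by Proposition 4.1. For general $\psi$, apply this to $M_\delta\psi$ and use Fatou's lemma. □

*Proof of Theorem 3.2.* 1. For smooth $\psi'$, the min-max principle for $\|\nabla v-v\nabla\psi\|/\|v\|$ gives
$$|\lambda_j(\psi)^{1/2}-\lambda_j(\psi')^{1/2}|\le\|\nabla(\psi-\psi')\|_\infty .$$
Moreover $\lambda_j(\psi')-\lambda_j(0)$ is bounded, since the corresponding potential is. Approximating $\psi$ in $C^1$, we get $\lambda_j(\psi)^{1/2}-\lambda_j(0)^{1/2}\to0$. The claim follows from the formula $n(n+k-1)$ for the distinct unperturbed eigenvalues.

2. Here $\lambda_j\ge cj^2$ for $j\ge2$, so $\limsup_j(\lambda_{j+1}^{1/2}-\lambda_j^{1/2})>0$.

3. For $0<\delta<1/2$ put $I_n(\delta):=[n+\alpha+\delta,\,n+1+\alpha-\delta]$. If $s_j\in I_n(\delta)$, then $d_j\ge1-\cos\pi\delta$. Since $\sum1/n=\infty$, Theorem 3.1 shows that infinitely many $I_n(\delta)$ contain no $s_j$. Hence $\limsup_j(s_{j+1}-s_j)\ge1$, which gives the claim.

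4. Suppose that $\lambda_{j+1}-\lambda_j\le C\log\lambda_j$ for large $j$. Then $I_n(1/3)$ contains at least $cn/\log n$ of the $s_j$ for large $n$. Since $\sum1/(n\log n)=\infty$, this contradicts Theorem 3.1.

5. For a rotation $O$ of $\mathbb R^{3}$, extended by the identity to $\mathbb R^\ell$, the symmetric difference of $\Omega$ and $O^{-1}\Omega$ lies within distance $C|O-I|$ of $\partial\Omega$. As $\partial\Omega$ is Lipschitz, the coarea formula gives $\|\mu\circ O-\mu\|_{L^1}\le C|O-I|$. Thus $\|\nabla M_\delta\mu\|_{L^1}\le C$, and (5) yields $\langle|\psi(x)-\psi(y)|\rangle_r\le Cr$. By uniform continuity,
$$\omega_\psi(r)^2=o(r).$$
Take $\psi_1:=M_{1/\tau}\psi$. By (6) and $\omega_{\psi_2}\le2\omega_\psi$, we have $\mathcal E_\tau=o(\tau)$.

Uniform approximation of $\psi$ by smooth functions gives $s_j/\bar s_j\to1$. So $f_\tau(s_j)/f_\tau(\bar s_j)\to1$ uniformly in $\tau$. Since $Z_\tau\le C\tau$, the right side of (10) is $o(\tau)$. If the gaps were bounded, $I_n(1/3)$ would contain at least $cn$ of the $s_j$ for large $n$. The left side of (10) would then be at least $c\tau$, a contradiction. □

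*Proof of Theorem 3.3.* Choose $R,\delta>0$ with $sG(s)\le-\delta s^2$ for $|s|\ge R$. Let $F\in C^1(\mathbb R)$ satisfy the same inequality, agree with $G$ on $[-R-1,R+1]$, and have $L:=\sup|F'|<\infty$. Choose $\nu$ with $\lambda_{\nu+1}-\lambda_\nu>4L$, and let $\theta$ be the midpoint of this gap. For small $\epsilon$, Theorem 2.1 gives $\lambda^\epsilon_\nu+2L\le\theta\le\lambda_{\nu+1}^\epsilon-2L$, and $E_\epsilon$ has a uniformly bounded inverse on the range of $P_\epsilon$.

*Step 1: the truncated equation.* Let $Y$ be the space of functions $u$ with $e^{\theta t}u\in L^2(]-\infty,0],L^2(\Omega))$. For $\epsilon=0$ we use its subspace $Y_0$ of $L^2_s(\Omega)$-valued functions. Put
$$T_\epsilon h(t):=\int_{-\infty}^te^{-(t-s)A_\epsilon}(I-P_\epsilon)h(s)\,ds-\int_t^0e^{-(t-s)A_\epsilon}P_\epsilon h(s)\,ds .$$
Expansion in eigenvectors shows that $T_\epsilon$ has norm at most $1/(2L)$ when $Y$ is normed by means of $b_\epsilon$. It also gives $|T_\epsilon h(0)|_\epsilon\le C|h|_Y$, because $(1+\lambda_j^\epsilon)/(\lambda_j^\epsilon-\theta)\le C$ for $j>\nu$.

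Let $u_\epsilon(\cdot,\xi)$ be the fixed point of the contraction
$$u\mapsto e^{-tA_\epsilon}E_\epsilon\xi+T_\epsilon\hat F(u),$$
and set $\Lambda_\epsilon(\xi):=u_\epsilon(0,\xi)$. This is the construction of [11] and [17, Theorem 2.1]. By that theorem, whose hypothesis is $\lambda^\epsilon_{\nu+1}-\lambda^\epsilon_\nu>2L$, the set $\mathcal I_\epsilon$ is invariant for $\dot u+A_\epsilon u=\hat F(u)$ and tracks all its solutions exponentially in $L^2$. By parabolic smoothing it tracks them in $H^1$. By construction it contains all bounded full solutions.

*Step 2: differentiability and convergence.* By dominated convergence, $\hat F$ has the directional derivatives $F'(u)w$ in $Y$, and $F'(u_n)w\to F'(u)w$ whenever $u_n\to u$ in $Y$. Let $w$ solve
$$w=e^{-tA_\epsilon}E_\epsilon e_j+T_\epsilon(F'(u_\epsilon)w).$$
Then $u_\epsilon+\sigma w$ satisfies the fixed point equation for $\xi+\sigma e_j$ up to $o(\sigma)$. So $\partial_ju_\epsilon=w$, and this derivative is continuous in $\xi$. Evaluating at $t=0$, we see that $\Lambda_\epsilon$ is of class $C^1$.

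By Theorem 2.1, $T_\epsilon h\to T_0h$ in $Y$ and $|T_\epsilon h(0)-T_0h(0)|_\epsilon\to0$ when $h(t)=c(t)w_j^0$. By density and the uniform bounds, this holds for all $h\in Y_0$. The two fixed point equations are uniform contractions. Hence, if $\epsilon_n\to0$ and $\xi_n\to\xi$, then $u_{\epsilon_n}(\cdot,\xi_n)\to u_0(\cdot,\xi)$ in $Y$, and likewise for the derivatives. Since
$$v_\epsilon(\xi)=E_\epsilon^{-1}\big(-A_\epsilon E_\epsilon\xi+P_\epsilon\hat F(\Lambda_\epsilon(\xi))\big),$$
assertion 4 follows.

*Step 3: return to (1).* Let $u$ solve the equation with nonlinearity $F$ or $G$, and put $z:=(|u|-R)_+$. The comparison principle gives
$$0\le z(t)\le e^{-\delta(t-s)}e^{-(t-s)A_\epsilon}z(s),\qquad t\ge s. \tag{12}$$
For $u=u_\epsilon(\cdot,\xi)$ define $W_\epsilon(\xi):=\int_{-2}^{-1}b_\epsilon(z,z)\,dt$. By Step 2, $W_\epsilon\in C^1$ and $W_\epsilon\to W_0$ locally uniformly. By (12) and (4),
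$$\nabla W_\epsilon\cdot v_\epsilon\le-2\delta W_\epsilon,\qquad|\Lambda_\epsilon(\xi)|_{L^\infty}\le R+C_1W_\epsilon(\xi)^{1/2}.$$
In particular, the sublevel sets of $W_\epsilon$ are bounded uniformly in $\epsilon$. Choose $\eta>0$ with $3\eta C_1^2\le1$ and put $V:=\{W_0<\eta\}$. For small $\epsilon$,
$$\{W_\epsilon\le\eta/2\}\subset V,\qquad\{W_0\le2\eta\}\subset\{W_\epsilon<3\eta\},\qquad\nabla W_0\cdot v_\epsilon<0\ \text{ on }\partial V.$$
Thus $V$ is positively invariant for $v_\epsilon$, and $\hat F=\hat G$ on $\Lambda_\epsilon(\{W_0\le2\eta\})$. So $\Lambda_\epsilon(V)$ is positively invariant for $\pi_\epsilon$.

By (12), bounded full solutions of (1) have $z=0$. Hence $\mathcal A_\epsilon\subset\Lambda_\epsilon(\{W_\epsilon=0\})\subset\Lambda_\epsilon(V)$. By (12) and (4), every solution of (1) eventually solves the truncated equation. The solution on $\mathcal I_\epsilon$ which tracks it enters $\Lambda_\epsilon(V)$, since $W_\epsilon\to0$ along it. This proves assertion 3.

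Finally put $Qu:=(b_0(u,w_j^0))_{j\le\nu}$. Then $Q\Lambda_\epsilon(\xi)\to\xi$ locally uniformly. For large $M$ and small $\epsilon$, the set
$$U:=\{u\mid |u|_{H^1}<M,\ W_0(Qu)<4\eta/3\}$$
therefore contains $\Lambda_\epsilon(V)$. Let $\chi$ be a product of smooth cutoffs in $|u|^2_{H^1}$ and $W_0(Qu)$ which equals $1$ on $U$ and vanishes unless $|u|_{H^1}<2M$ and $W_0(Qu)<5\eta/3$. Then $g:=\hat F+\chi\,(\hat G-\hat F)$ is globally Lipschitzian and $C^1$ from $H^1$ to $L^2$, and equals $\hat G$ on $U$. For small $\epsilon$, $\chi(\Lambda_\epsilon(\xi))\neq0$ implies $W_0(\xi)\le2\eta$. Hence $g=\hat F$ on $\mathcal I_\epsilon$, and assertions 1 and 2 follow. □

We turn to the examples. Call a bounded function on $S$ *admissible* if near each point, in some smooth coordinates $y_1,\dots,y_k$, all its distributional partial derivatives are bounded below. Lipschitz functions are admissible. Let $h_1,h_2$ be admissible, with $h_1$ and $h_2-h_1$ bounded below by positive constants. Suppose that $h_1$ is continuous, and that $h_2$ is either continuous or piecewise smooth and equal to its lower limit at jumps. Then
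$$\Omega:=\{tx\mid x\in S,\ h_1(x)<t<h_2(x)\}\times\,]0,1[^{\ell-k-1} \tag{13}$$
has connected normal sections and thickness $h_2-h_1$.

The set (13) is a Lipschitz domain. Indeed, after the local change of variable $t\mapsto t+C\sum y_i$, the subgraph of an admissible function is locally stable under translations from the orthant $\{y_i\ge0,\ t\le0\}$. So its boundary is a Lipschitz graph in the direction of the diagonal of this orthant.

Call $\nu\ge0$ a *frequency* of a positive $2\pi$-periodic weight $w$ if $-(wf')'=\nu^2wf$ has a nonzero $2\pi$-periodic weak solution. Fix $\beta:=\sqrt2-1$. For $N\in\mathbb N$ and $0<\varrho\le1/2$, let $w_{N,\varrho}$ be the even $2\pi/N$-periodic function equal to $1+\varrho$ on $[0,(1-\beta)\pi/(2N)[$ and to $1-\varrho$ on the rest of $[0,\pi/N]$.

**Proposition 4.4.** *Let $|t|\le\varrho N/\pi$. Every interval $I\subset\,]0,\infty[$ of length $|I|\ge8N$ contains a frequency $\nu$ of $w_{N,\varrho}$ with $\operatorname{dist}(\nu-t,2\mathbb Z)\le C\varrho N^2/|I|$, where $C$ is an absolute constant.*

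*Proof.* Neumann eigenfunctions on $[0,\pi/N]$ extend by reflection. Matching $f$ and $wf'$ at the jump shows that $\nu>0$ is a frequency if
$$\sin(\pi\nu/N)=\varrho\sin(\beta\pi\nu/N).$$
For $\nu=2Nj+Nx/\pi$ this holds if $x$ is the fixed point of the $\frac12$-contraction $\Phi_j(x):=\arcsin(\varrho\sin(2\pi\beta j+\beta x))$. Note that then $|\nu-2Nj|\le N/6$.

Let $x_0:=\pi t/N$ and choose $y$ with $\sin x_0=\varrho\sin(y+\beta x_0)$. Since $\beta$ has bounded partial quotients, any $J$ consecutive integers include a $j$ with $\operatorname{dist}(2\pi\beta j-y,2\pi\mathbb Z)\le C/J$. Then $|\Phi_j(x_0)-x_0|\le C\varrho/J$, so the fixed point is within $C\varrho/J$ of $x_0$. At least $|I|/(4N)$ consecutive values of $j$ give $\nu\in I$. □

*Proof of Theorem 3.5, cases 1 and 2.* We use Agmon's estimate [1]. Suppose that $F$ has finite energy and $-\Delta F+UF=\lambda F$, where $U\ge0$ and $U-\lambda\ge a^2\ge1$ outside a closed set $K$. Testing with $e^{2\Phi}F$, where $\Phi:=\frac a2\operatorname{dist}(\cdot,K)$, gives
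$$\|\nabla(e^\Phi F)\|^2+\tfrac34a^2\int_{S\setminus K}e^{2\Phi}F^2\le\lambda\|F\|^2 .$$
So, if $\chi=1$ within distance $d$ of $K$, then
$$\|(1-\chi)F\|+\|[\Delta,\chi]F\|\le C\|\chi\|_{C^2}\lambda^{1/2}e^{-ad/2}\|F\|. \tag{14}$$

*Case 1.* Write points of $\mathbb S^2$ as $(\cos\theta\,e^{\mathrm i\varphi},\sin\theta)$. Put
$$\mu:=1+\chi_0(\theta)\big(w_{4,1/2}(\varphi)-1\big),$$
where the cutoff $\chi_0$ vanishes near the poles and equals $1$ for $\cos\theta\ge1/5$. This function is admissible, as one sees by orienting $\varphi$ suitably near each jump. So it is realized by (13) with $h_1=1$.

Let $s$ be large. Apply Proposition 4.4 with $|t|\le1/2$ and $t\equiv s\pmod 1$. We get a frequency $\nu\in[s/2,s-1]$, with eigenfunction $f$, and an integer $p\ge0$ such that $\sigma:=\nu+p$ satisfies $|\sigma-s|\le C/s$. The Gegenbauer function $F=\cos^\nu\theta\,C_p^{\nu+1/2}(\sin\theta)$ solves $-\Delta F+UF=\lambda F$ with $U=\nu^2/\cos^2\theta$ and $\lambda=\sigma(\sigma+1)$. Moreover $U-\lambda\ge s^2$ where $\cos\theta<1/3$.

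Take $\chi(\theta)$ equal to $1$ for $\cos\theta\ge1/4$ and supported in $\cos\theta>1/5$. Then $(A_\mu-\lambda)(\chi fF)=-f[\Delta,\chi]F$. By (14), $\lambda$ is within $o(1)$ of the spectrum. Hence $s(s+1)$ is within $O(1)$ of the spectrum for every large $s$, and the gaps are bounded.

*Case 2.* Write points of $\mathbb S^3$ as $(\cos\theta\,e^{\mathrm i\varphi_1},\sin\theta\,e^{\mathrm i\varphi_2})$. For $i\ge i_0$, with $i_0$ large, put $N:=2^i$ and $\theta_i:=\pi/4+1/i$. Let $w_i$ and $\tilde w_i$ be mollifications of $w_{N,4/N}$ and $w_{1,1/N}$, so fine that the frequencies below $16N^4$ move by less than $N^{-4}$. Let $\chi_i(\theta)$ be standard cutoffs equal to $1$ for $|\theta-\theta_i|\le3i^{-3}$ and to $0$ for $|\theta-\theta_i|\ge4i^{-3}$. Their supports are disjoint. Define
$$\mu:=1+\sum_i\chi_i(\theta)\big(w_i(\varphi_1)\tilde w_i(\varphi_2)-1\big).$$
The $i$-th term is $O(2^{-i})$, so $\mu$ is continuous and positive.

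Let $T_i$ be the primitive, vanishing at $0$, of $|w_i'|$ minus its mean. Define $\tilde T_i$ likewise. These functions are periodic and $O(2^{-i})$, and the subtracted means are bounded. Put
$$h_1:=1+2\sum_i\chi_i(\theta)\big(T_i(\varphi_1)+\tilde T_i(\varphi_2)\big),\qquad h_2:=h_1+\mu .$$
The $\theta$-derivatives of $h_1,h_2$ are bounded, and their $\varphi_1$- and $\varphi_2$-derivatives are bounded below. So $\mu$ is realized by (13).

Let $s\in[N^4,16N^4]$. Proposition 4.4 gives a frequency $\nu$ of $w_{N,4/N}$ with
$$s\cos^2\theta_i-\nu\in[N^3,2N^3],\qquad\operatorname{dist}(s-\nu,2\mathbb Z)\le CN^{-2}\le1/(\pi N).$$
A second application gives a frequency $\tilde\nu$ of $w_{1,1/N}$ with
$$s\sin^2\theta_i-\tilde\nu\in[N^3,2N^3],\qquad\operatorname{dist}(s-\nu-\tilde\nu,2\mathbb Z)\le CN^{-4}.$$
Replace $\nu,\tilde\nu$ by the nearby frequencies of $w_i,\tilde w_i$, with eigenfunctions $f,\tilde f$. Then $\sigma:=\nu+\tilde\nu+2p$ satisfies $|\sigma-s|\le C/s$ for some integer $p\ge0$.

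The Jacobi function $F=\cos^\nu\theta\,\sin^{\tilde\nu}\theta\,P_p^{(\tilde\nu,\nu)}(\cos2\theta)$ solves $-\Delta F+UF=\lambda F$ with $\lambda=\sigma(\sigma+2)$ and
$$U=\frac{\nu^2}{\cos^2\theta}+\frac{\tilde\nu^2}{\sin^2\theta}=(\nu+\tilde\nu)^2+\frac{(\nu\sin^2\theta-\tilde\nu\cos^2\theta)^2}{\sin^2\theta\cos^2\theta}.$$
Here $\lambda-(\nu+\tilde\nu)^2=O(s^2/N)$ and
$$\nu\sin^2\theta-\tilde\nu\cos^2\theta=s(\sin^2\theta-\sin^2\theta_i)+O(s/N).$$
Thus $U-\lambda\ge cs^2i^{-6}$ for $|\theta-\theta_i|>i^{-3}$. Cut off $f(\varphi_1)\tilde f(\varphi_2)F(\theta)$ in the region $2i^{-3}\le|\theta-\theta_i|\le3i^{-3}$ and apply (14). As in Case 1, $s(s+2)$ is within $O(1)$ of the spectrum. The intervals $[N^4,16N^4]$ cover a half-line, so the gaps are bounded. □

The Lipschitz examples are sums of Bragg gratings, each resonant with a single angular momentum. Let $k\ge3$, write $x_1+\mathrm ix_2=\rho e^{\mathrm i\varphi}$, and put $m_l:=2^l$. Let $V_l$ be smooth functions of $x_3,\dots,x_{k+1}$ such that
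$$\sup_S\sum_l|V_l|<\infty,\qquad\sum_l\|V_l\|_{C^2}/m_l<\infty. \tag{15}$$
With $a_l:=\rho^2V_l$ define the Lipschitz function
$$\psi:=-\sum_l\frac{a_l}{2m_l}\cos2m_l\varphi. \tag{16}$$

**Proposition 4.5.** *Let $m=m_i$ be large, and let $\tilde V$ be a smooth function of $x_3,\dots,x_{k+1}$ with $|\tilde V|\le C$. Let $Fe^{\mathrm im\varphi}$ be an eigenfunction of $-\Delta+m\tilde V$ with eigenvalue $\lambda\le Cm^2$, where $F$ is real, independent of $\varphi$, and $\|F\|=1$. Put $\Gamma:=\sum_l|\nabla a_l|/\max(m,m_l)$. Then*
$$\min_j|\lambda_j(\psi)-\lambda|\le C\mathsf e,\qquad\mathsf e:=1+\|\Gamma\nabla F\|+m\|(\tilde V-V_i)F\| .$$

*Proof.* The series (16) converges uniformly, so it suffices to treat its partial sums, with uniform constants. Then $\psi\in W^{2,\infty}$, $|\nabla\psi|+\Gamma\le C$, and
$$\Delta\psi=\sum_l2m_lV_l\cos2m_l\varphi+O(1).$$
Put $v:=F(\cos m\varphi+\Xi)$, where
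$$\Xi:=-\sum_{l,\pm}\frac{a_l\cos(2m_l\pm m)\varphi}{4(m_l\pm m)}$$
and the term with zero denominator is omitted. In all other terms $|m_l\pm m|\ge\frac12\max(m,m_l)$. Hence $|\Xi|\le C/m$, $|\nabla\Xi|\le C$ and $\|v\|\ge c$. Also $\|\nabla F\|\le Cm$. Since $F$ vanishes to order $m$ at $\rho=0$, we have $v\in C^2$.

We compute $(-\Delta-\lambda)(F\cos m\varphi)=-m\tilde VF\cos m\varphi$ and
$$\Delta\psi\,F\cos m\varphi=\sum_{l,\pm}m_lV_lF\cos(2m_l\pm m)\varphi+O(|F|). \tag{17}$$
For $n=2m_l\pm m$ we have $n^2-m^2=4m_l(m_l\pm m)$ and
$$(-\Delta-\lambda)(Fa_l\cos n\varphi)=\big((n^2-m^2)V_lF-m\tilde Va_lF-2\nabla a_l\cdot\nabla F-F\Delta a_l\big)\cos n\varphi .$$
Thus $F\Xi$ cancels every term of the sum in (17) except $mV_iF\cos m\varphi$. It follows that
$$(H-\lambda)v=m(V_i-\tilde V)F\cos m\varphi+F\Xi\,\Delta\psi+O(|F|+\Gamma|\nabla F|).$$
Write $F\Xi\,\Delta\psi=\operatorname{div}(F\Xi\nabla\psi)-\nabla(F\Xi)\cdot\nabla\psi$. Then $(H-\lambda)v=f_0+\operatorname{div}f_1$ with $\|f_0\|+m\|f_1\|\le C\mathsf e$.

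We have $\|\nabla u\|+m\|u\|\le C\|(H+m^2)^{1/2}u\|$ for $u\in H^1(S)$. By duality, $\|(H+m^2)^{-1/2}(H-\lambda)v\|\le C\mathsf e/m$. So some eigenvalue satisfies
$$|\lambda_j-\lambda|\le C\mathsf e\,(\lambda_j+m^2)^{1/2}/m.$$
Since $\mathsf e\le Cm$, this forces $\lambda_j\le Cm^2$, and the claim follows. □

Fix a smooth function $b\ge0$ with compact support in $]1,2[$ and $\int b=1$. On $]-\pi/2,\pi/2[$ consider
$$h_\gamma:=-\partial_\theta^2+\gamma(\gamma-1)/\cos^2\theta .$$
For $\gamma\ge2$ this operator is essentially self-adjoint on $C_0^\infty$, with simple eigenvalues $(\gamma+p)^2$, $p=0,1,\dots$

**Proposition 4.6.** *There are $K,C>0$ with the following property. Let $0<\delta\le1/10$, $m\delta^2\ge C$, $s\in[2m,4m]$ and $W(\theta):=mKb(\theta/\delta)$. Then, for some integer $L\ge m$, the operator $h_{L+\alpha}+W$ has an eigenvalue within $C\delta^{-2}$ of $s^2$.*

*Proof.* The constants in this proof do not depend on $K$, provided $m\delta^2$ is large in terms of $K$. Choose $\gamma_1,\gamma_2\in\alpha+\mathbb N$ within distance $1$ of $s\cos5\delta$ and $s\cos3\delta$ respectively. Then $\gamma_1\ge m+\alpha$. For $\gamma_1\le\gamma\le\gamma_2$, let $n_\gamma$ and $n^0_\gamma$ count the eigenvalues below $s^2$ of $h_\gamma+W$ and of $h_\gamma$.

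On $I:=[\delta,2\delta]$, both $Q_\gamma:=s^2-\gamma(\gamma-1)/\cos^2\theta$ and $Q_\gamma-W$ are comparable to $m^2\delta^2$, with derivatives $O(m^2\delta)$. Imposing Dirichlet conditions at the ends of $I$ changes each count by at most $2$, and the two operators agree outside $I$. On $I$ we count by the Prüfer equation $\vartheta'=Q^{1/2}+(Q'/4Q)\sin2\vartheta$ for $u''+Qu=0$. This gives
$$n_\gamma^0-n_\gamma=\frac1\pi\int_I\int_0^{W(\theta)}\frac{dt\,d\theta}{2(Q_\gamma(\theta)-t)^{1/2}}+O(1).$$
Since $Q_{\gamma_1}-Q_{\gamma_2}\ge cm^2\delta^2$, the integrals for $\gamma_1$ and $\gamma_2$ differ by at least $cK$. Fix $K$ so large that $n^0_\gamma-n_\gamma$ differs at $\gamma_1$ and $\gamma_2$. As $n^0_\gamma=n^0_{\gamma+1}+1$, there is $\gamma=L+\alpha\in[\gamma_1,\gamma_2[$ with
$$n_\gamma\ne n_{\gamma+1}+1. \tag{18}$$

We now use the classical factorization [8]. With $D:=\partial_\theta+\gamma\tan\theta$ and $\omega:=(s^2-\gamma^2-W)^{1/2}$, which is comparable to $m\delta$,
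$$h_\gamma+W-s^2=D^*D-\omega^2,\qquad h_{\gamma+1}+W-s^2=DD^*-\omega^2 .$$
So $n_\gamma$ is the number of singular values below $1$ of $T:=D\omega^{-1}$, and $n_{\gamma+1}$ is the corresponding number for $D^*\omega^{-1}$. The singular values of $T^*=\omega^{-1}D^*$ are those of $T$ with one zero removed. Moreover,
$$\|D^*\omega^{-1}-T^*\|=\|(\omega^{-1})'\|_\infty=:\eta\le CK(m\delta^2)^{-2}.$$
By (18) and min-max, $T$ has a singular value $\sigma$ with $|\sigma-1|\le\eta$. Then $D^*Du=\sigma^2\omega^2u$ for some $u\neq0$, and
$$\|(h_\gamma+W-s^2)u\|=|\sigma^2-1|\,\|\omega^2u\|\le CK\delta^{-2}\|u\| .\qquad\square$$

*End of the proof of Theorem 3.5.* Let $\xi=\sin\theta$ be the coordinate along a unit vector orthogonal to the $(x_1,x_2,x_3)$-space, and write $x=(\cos\theta\,y,\xi)$ with $y\in\mathbb S^{k-1}$. Let $L$ and an eigenfunction $u$ of $h_{L+\alpha}+W$ be given by Proposition 4.6. Since $L\ge m$, there is a homogeneous harmonic polynomial $Y(x_1,x_2,x_3)$ of degree $L$ which is $e^{\mathrm im\varphi}$ times a real function independent of $\varphi$. By separation of variables,
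$$Fe^{\mathrm im\varphi}:=Y(y)(\cos\theta)^{-\alpha}u(\theta) \tag{19}$$
is an eigenfunction of $-\Delta+W$ with eigenvalue $\lambda=s^2+O(\delta^{-2})$. We normalize it. In both constructions below, the index in (16) runs over $l\ge i_0$ with $i_0$ large, and $\mu=e^{2\psi}$ is realized by (13) with $h_1=1$. Note that the intervals $[2m_i,4m_i]$ cover a half-line.

*The case $k=3$.* We may assume $\varepsilon<1/2$. Take $\xi=x_4$, $\delta_l:=m_l^{-\varepsilon}$ and $V_l:=Kb(\theta/\delta_l)$. Each point lies in at most $1+1/\varepsilon$ supports, and $\|V_l\|_{C^2}\le Cm_l^{2\varepsilon}$. So (15) holds. For $m=m_i$ and $\tilde V=V_i$ we have $\Gamma\le Cm^{\varepsilon-1}$, hence $\mathsf e\le Cm^\varepsilon$. By Proposition 4.5, every large $s^2$ is within $Cs^{2\varepsilon}$ of the spectrum. Therefore $\lambda_{j+1}-\lambda_j=O(\lambda_j^\varepsilon)$.

*The case $k\ge4$.* Let $\chi$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
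$$\xi_l+\mathrm i\zeta_l:=e^{-\mathrm i/l}(x_4+\mathrm ix_5),\qquad\tilde V_l:=Kb(10\arcsin\xi_l),\qquad V_l:=\chi(l^3\zeta_l)\tilde V_l .$$
On the support of $V_l$, the number $x_4+\mathrm ix_5$ has modulus at least $\sin(1/10)$ and argument $1/l+O(l^{-3})$. Hence $|\zeta_i|\ge ci^{-2}>2i^{-3}$ there, for every $i\ge i_0$ with $i\ne l$. In particular the supports are disjoint, and (15) holds.

Let $m=m_i$ and $s\in[2m,4m]$. Take $F$ from (19) with $\xi=\xi_i$ and $\delta=1/10$, and apply Proposition 4.5 with $\tilde V=\tilde V_i$. On $\{|\zeta_i|\le i^{-3}\}$ we have $V_i=\tilde V_i$, and all other $V_l$ vanish. So $\Gamma\le C/m$ there, and this set contributes $O(1)$ to $\mathsf e$.

The polynomial $Y$ does not involve $\zeta_i$. Therefore, under the probability measure $F^2dx$, the variable $t=\zeta_i/\cos\theta$ has density proportional to $(1-t^2)^{L+(k-3)/2}$. Since $|\zeta_i|\le|t|$ and $L\ge m$,
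$$\int_{|\zeta_i|\ge i^{-3}/2}F^2\le Ce^{-cm/i^6}.$$
Caccioppoli's inequality for the eigenfunction (19) then gives
$$\int_{|\zeta_i|\ge i^{-3}}|\nabla F|^2\le Cm^2e^{-cm/i^6}.$$
As $m=2^i$ and $\Gamma\le C$, we conclude that $\mathsf e\le C$ uniformly in $i$ and $s$. So every large $s^2$ lies within a fixed distance of the spectrum of $A_\mu$, and the gaps are bounded. □

## REFERENCES

[1] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton Univ. Press, 1982.

[2] Y. Colin de Verdière, Sur le spectre des opérateurs elliptiques à bicaractéristiques toutes périodiques, *Comment. Math. Helv.* 54 (1979), 508–522.

[3] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge Univ. Press, 1989.

[4] S. A. Denisov, Absolutely continuous spectrum of multidimensional Schrödinger operator, arXiv:math/0408376.

[5] C. Foias, G. R. Sell and R. Temam, Inertial manifolds for nonlinear evolutionary equations, *J. Differential Equations* 73 (1988), 309–353.

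[6] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[7] J. K. Hale and G. Raugel, Reaction-diffusion equation on thin domains, *J. Math. Pures Appl.* 71 (1992), 33–95.

[8] L. Infeld and T. E. Hull, The factorization method, *Rev. Modern Phys.* 23 (1951), 21–68.

[9] R. Killip and B. Simon, Sum rules and spectral measures of Schrödinger operators with $L^2$ potentials, *Ann. of Math.* 170 (2009), 739–782.

[10] J. Mallet-Paret and G. R. Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions, *J. Amer. Math. Soc.* 1 (1988), 805–866.

[11] M. Miklavčič, A sharp condition for existence of an inertial manifold, *J. Dynam. Differential Equations* 3 (1991), 437–456.

[12] M. Prizzi, M. Rinaldi and K. P. Rybakowski, Curved thin domains and parabolic equations, *Studia Math.* 151 (2002), 109–140.

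[13] M. Prizzi and K. P. Rybakowski, Inertial manifolds on squeezed domains, arXiv:math/0209002.

[14] M. Prizzi and K. P. Rybakowski, On inertial manifolds for reaction-diffusion equations on genuinely high-dimensional thin domains, *Studia Math.* 154 (2003), 253–275. Theorem numbers refer to arXiv:math/0207032.

[15] A. V. Romanov, On the hyperbolicity properties of inertial manifolds of reaction–diffusion equations, arXiv:1602.08953.

[16] A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, *Duke Math. J.* 44 (1977), 883–892.

[17] S. Zelik, Inertial manifolds and finite-dimensional reduction for dissipative PDEs, arXiv:1303.4457.
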